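# Fully Dynamic Directed Densest Subgraph in Near-Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic algorithms that maintain a $(1-\varepsilon)$-approximate directed densest subgraph under edge insertions and deletions. One takes $\tilde O(\varepsilon^{-3.5}\log n)$ amortized time per update, and the other takes $\tilde O(\varepsilon^{-3.5}\log^2 n)$ worst-case time. The previous bounds were $\tilde O(\varepsilon^{-5}\log^3 n)$ and $\tilde O(\varepsilon^{-7}\log^4 n)$. We also improve the best amortized and worst-case bounds for undirected graphs.

## 1. Introduction

Let $G=(V,E)$ be a directed graph on $n$ vertices without parallel edges. For $S,T\subseteq V$, let $E(S,T)$ be the set of edges from $S$ to $T$. Following Kannan and Vinay [KV], define
$$\rho(S,T)=\frac{|E(S,T)|}{\sqrt{|S||T|}},\qquad \rho(G)=\max_{S,T}\rho(S,T),$$
where $\rho(S,T)=0$ if $S$ or $T$ is empty. In an undirected graph, the density of a vertex set $X$ is $|E(X)|/|X|$. Logarithms are base 2, and $\tilde O$ hides factors polynomial in $\log\log n$ and $\log(1/\varepsilon)$.

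### Previous results

For directed graphs, Sawlani and Wang [SW] stated a fully dynamic $(1-\varepsilon)$-approximation with $O(\varepsilon^{-7}\log^5 n)$ worst-case update time. The best bounds we know of are those of Li and Quanrud [LQ], shown below. Their abstract states the amortized bound with $\varepsilon^{-6}$; we compare with the stronger statement in their Theorem 1.1.

For undirected graphs, Chekuri and Quanrud [CQ] obtained $O(\varepsilon^{-4}\log^2 n)$ amortized and $\tilde O(\varepsilon^{-6}\log^3 n)$ worst-case time; see also [CCH+]. De Man, Dhulipala, Gowda and Wang [DDGW] recently obtained $O(\varepsilon^{-5}\log n)$ amortized time.

| Setting | Previous | This paper |
|---|---|---|
| Directed, amortized | $\tilde O(\varepsilon^{-5}\log^3 n)$ [LQ] | $\tilde O(\varepsilon^{-3.5}\log n)$ |
| Directed, worst case | $\tilde O(\varepsilon^{-7}\log^4 n)$ [LQ] | $\tilde O(\varepsilon^{-3.5}\log^2 n)$ |
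| Undirected, amortized | $O(\varepsilon^{-5}\log n)$ [DDGW] | $O(\varepsilon^{-3}\log n)$ |
| Undirected, worst case | $\tilde O(\varepsilon^{-6}\log^3 n)$ [CQ] | $O(\varepsilon^{-3}\log^2 n)$ |

The standard reduction from the directed problem sends every update to $\Theta(\varepsilon^{-1}\log n)$ vertex-weighted undirected instances. Combining it with a weighted extension of [DDGW] would therefore give only $O(\varepsilon^{-6}\log^2 n)$ amortized time. Both of our directed bounds are better than this.

### New results

We use a word RAM with $\Theta(\log n)$-bit words. We assume $n\ge4$ and $n^{-O(1)}\le\varepsilon\le1/2$. The graph starts empty.

**Theorem 1.** There are deterministic algorithms that maintain, under edge insertions and deletions in a directed graph, a number $z$ and a pair $(S,T)$ with
$$(1-\varepsilon)\rho(G)\le z\le\rho(S,T).$$
The number $z$ is available in $O(1)$ time, and the pair can be listed in $O(1+|S|+|T|)$ time. The update time is

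* **(a)** $O\big(\varepsilon^{-7/2}\log n\cdot\log\log n\cdot\log(\varepsilon^{-1}\log n)\big)$ amortized for the first algorithm;
* **(b)** $O\big(\varepsilon^{-7/2}\log(1/\varepsilon)\log^2 n\big)$ in the worst case for the second.

The algorithm in (b) alone improves both bounds of [LQ].

**Theorem 2.** A $(1-\varepsilon)$-approximate densest subgraph of a simple undirected graph can be maintained deterministically, in the same sense, in $O(\varepsilon^{-3}\log n)$ amortized time or in $O(\varepsilon^{-3}\log^2 n)$ worst-case time per update.

All the algorithms use $n\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ initialization time and $(n+m)\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ space, where $m$ bounds the number of edges. We have not optimized these quantities.

### Techniques and credit

There are two new ingredients.

The first is a push–relabel structure for vertex-weighted density (Section 2). Every step takes constant time, and $O(\varepsilon^{-2}\log n)$ steps per update suffice even in the worst case. Its additive error is $O(1)$ in the amortized version and $O(\log n)$ in the worst-case version.

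The second is a pair of filters that avoid paying for each edge in every guess of the ratio $|T|/|S|$ (Sections 4 and 5).

We build on several known ideas:

* Ratio guessing is due to Charikar [Cha]. The exact loss from a wrong guess is also used in [MFC+].
* Edge duplication and extracting a dense set from levels follow [SW, CQ]. The bound $a_*\ge1$ in Section 3 is from [LQ].
* Push–relabel is due to Goldberg and Tarjan [GT]. Letting a vertex variable track the load only approximately resembles the pressures of [DDGW].
* Largest-first scheduling goes back to work such as [DS], and was used for orientations in [BB].
* Discarding the first few edges at a vertex appears in the streaming algorithm of Mitrović and Pan [MP].
* Section 5 adapts the comparison with an offline solution used for orientations by Brodal and Fagerberg [BF] and Kowalik [Kow].

The proofs below are self-contained.

## 2. A structure for vertex-weighted density

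In this section, $H$ is an initially empty loopless undirected multigraph on a vertex set $V$. The vertices have fixed weights $w_v\ge1$. Put
$$\lambda(H)=\max_{X\ne\emptyset}\frac{|E(X)|}{w(X)}.$$
Let $Q\ge4$ bound both $w(V)$ and the number of edges at all times. The weights are rationals with a common denominator of $O(1)$ words. A deletion is specified by a pointer to the edge.

**Theorem 3.** Let $1/\delta\ge10$ be an integer and let $L=\lceil\log Q\rceil$. One can deterministically maintain a nonempty set $X$, listable in $O(|X|)$ time, and a number $\eta\ge0$ such that
$$(1-2\delta)\lambda(H)-2J\ \le\ \eta\ \le\ |E(X)|/w(X).$$
The update time is $O(\delta^{-2}\log Q)$. This bound is amortized with $J=5$, and worst-case with $J=4L+23$.

### 2.1 The state

Set $D=L/\delta$ and $\alpha=\delta/(3D+2J)$. Then $1/\alpha$ is an integer of size $O(\delta^{-2}\log Q)$, and $(1+\alpha)^J\le2$.

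Define $\gamma_y=0$ for $y<0$, $\gamma_0=1$, and $\gamma_{y+1}=\gamma_y+\alpha\lfloor\gamma_y\rfloor$ for $y\ge0$. These numbers are multiples of $\alpha$, and
$$\tfrac{\alpha}{2}\gamma_y\le\gamma_{y+1}-\gamma_y\le\alpha\gamma_y\qquad(y\ge0).\tag{1}$$
The *capacity* of $v$ at level $y$ is $c_v(y)=Jw_v\gamma_y$.

Each vertex $v$ has an integer *level* $y_v\ge0$, initially 0. Each edge $e$ has an integer *label* $h_e$, and one or both of its endpoints are its *holders*. An edge carries two tokens. A sole holder has both, and two holders have one each. The *load* $\ell(v)$ is the number of tokens at $v$.

We maintain the following invariant for every edge $e$:
$$y_v\ge h_e-1\ \text{ for both endpoints }v,\qquad y_v\le h_e+2\ \text{ for every holder }v.\tag{I}$$

For $j\ge1$, the $j$-th *band* of $v$ is the real interval
$$B_j(v)=\big[\,c_v(y_v-j)-j,\ \ c_v(y_v+j)+j\,\big].$$
Each band extends the previous one by at least 1 on each side. We say that $v$ is inside, above or below $B_j$ according to the position of $\ell(v)$. The *priority* $p(v)$ is the least $j\ge1$ for which $v$ is inside $B_j$.

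Define
$$\Phi_j=\sum_v\big\lceil\operatorname{dist}(\ell(v),B_j(v))\big\rceil.$$
Initially every $\Phi_j$ is 0. At all times, $p(v)\le j+\Phi_j$ for all $v$ and $j$.

If $p(v)\le J$, then
$$\ell(v)\le3c_v(y_v)\qquad\text{and}\qquad c_v(y_v)\le2\ell(v)+2Jw_v.\tag{2}$$
The first inequality follows from $\ell(v)\le2c_v(y_v)+J$ and $c_v(y_v)\ge J$. For the second, if $y_v<J$ then $c_v(y_v)\le2Jw_v$. Otherwise $\ell(v)\ge c_v(y_v)/2-J$.

### 2.2 Updates and steps

To insert $e=uv$, set $h_e=\min(y_u,y_v)$ and make one endpoint of that level the sole holder. To delete an edge, remove it and its tokens. Both operations preserve (I).

An edge $e$ *blocks $v$ upward* if $v$ holds $e$ and $y_v=h_e+2$. It *blocks $v$ downward* if $v$ is an endpoint of $e$ and $y_v=h_e-1$.

A **step at $v$** is allowed only when $v$ is outside $B_3$. Its direction is upward if $v$ is above $B_3$, and downward otherwise.

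1. **Relabel.** If no edge blocks $v$ in that direction, change $y_v$ by one in that direction.
2. Otherwise, take an edge $e=uv$ that blocks $v$ in that direction. Let $x$ be its endpoint of smaller level, with $x=v$ in a tie. Let $x'$ be the other endpoint. Perform exactly one of the following.
   * **Share.** If $x$ does not hold $e$, add $x$ as a holder.
   * **Reset.** If $x$ holds $e$, set $h_e=y_x$. If in addition $x'$ is a holder and $y_{x'}\ge y_x+2$, remove $x'$ as a holder.

We call shares and resets *steps on $e$*. An *event* is a step, an insertion or a deletion.

**Lemma 4.**

1. Steps preserve (I) and keep levels nonnegative.
2. A step at $v$ moves at most one token. The token leaves $v$ in an upward step and enters $v$ in a downward step.
3. An update increases $\Phi_j$ by at most 2, and a step increases it by at most 1. A step at a vertex outside $B_j$ does not increase $\Phi_j$.
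4. An event changes each priority by at most 2.

*Proof.* (1) A relabel preserves (I) because no edge blocks it. A vertex below $B_3$ has $c_v(y_v-3)>0$, so $y_v\ge3$. In a share, $x'$ is already a holder, so $y_x\le y_{x'}\le h_e+2$. A reset satisfies (I) by construction.

(2) A share or reset moves at most one token, always from $x'$ to $x$. In a downward step, $y_v=h_e-1\le y_u$, so $x=v$. In an upward step with $x=u$, the claim is immediate. In an upward step with $x=v$, the step is a reset because $v$ is a holder. If $u$ is also a holder, then $y_u\le h_e+2=y_v$ before the step. So $u$ is not removed, and no token moves.

(3) An update adds or removes two tokens, and each token changes one summand by at most 1.

In an upward relabel, the upper end of $B_j(v)$ rises. Its new lower end is at most the old value of $c_v(y_v)$, which is less than $\ell(v)$. So the distance does not increase. A downward relabel is symmetric.

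When a token moves, the summand of $u$ increases by at most 1. By (2), and since bands have length at least 2, the summand of $v$ falls by 1 if it was positive and otherwise stays 0.

(4) One token changes a priority by at most 1. After a relabel, the new $B_j(v)$ lies in the old $B_{j+1}(v)$, and the old $B_j(v)$ lies in the new $B_{j+1}(v)$. ∎

### 2.3 Counting steps

The next lemma bounds the work in an arbitrary segment of the execution. This is what makes a worst-case bound possible.

**Lemma 5.** Let $j\ge1$. Consider a finite segment of the execution containing $U$ updates. Suppose that all priorities are at most $J$ throughout, and that every step is at a vertex outside $B_{j+2}$. Then the segment has at most
$$600\,(\Phi_j^{\rm start}+U)/\alpha$$
steps, where $\Phi_j^{\rm start}$ is the value of $\Phi_j$ at its start.

*Proof.* Call a vertex *active* if the segment contains a step at it. Let
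$$Z=\sum_{v\text{ active}}c_v(\text{level of $v$ at the start})\ +\sum_{\text{relabels}}c_v(\text{level of $v$ before the relabel}),$$
where, in the second sum, $v$ is the relabeled vertex. We first bound $Z$, and then bound the number of steps in terms of $Z$.

**Bounding $Z$.** Let $\Psi=\sum_v\operatorname{dist}(\ell(v),B_{j(v)}(v))$. Initially $j(v)=j$. We switch $j(v)$ to $j+1$ just before the first step at $v$ in the segment.

At the start, $\Psi\le\Phi_j^{\rm start}$. An update increases $\Psi$ by at most 2. A token move does not increase $\Psi$, because the stepping vertex is at distance more than 1 from $B_{j+1}$ and its load moves toward that band.

Now consider a switch or a relabel at a vertex $v$ of level $y$.

* If $v$ is above $B_{j+2}$, a switch lowers $\Psi$ by at least $c_v(y+j+1)-c_v(y+j)$. A relabel lowers it by $c_v(y+j+2)-c_v(y+j+1)$.
* If $v$ is below $B_{j+2}$, then $y\ge j+2$. A switch lowers $\Psi$ by at least $c_v(y-j)-c_v(y-j-1)$. A relabel lowers it by $c_v(y-j-1)-c_v(y-j-2)$.

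We have $j+2<p(v)\le J$. So, by (1) and $(1+\alpha)^J\le2$, each of these four differences is at least $\alpha c_v(y)/4$. Since $\Psi\ge0$,
$$Z\le(4\Phi_j^{\rm start}+8U)/\alpha.\tag{3}$$

**Ticks.** An edge $e$ receives a *tick*:

* (i) whenever a vertex holding $e$ is relabeled;
* (ii) when $e$ is inserted or deleted;
* (iii) at the start of the segment, and at its end, if an active vertex holds $e$ at that moment.

By (2), a vertex $v$ holds at most $3c_v(y_v)$ edges. So the ticks of type (i) and the ticks at the start total at most $3Z$. The final capacity of an active vertex is at most twice one of its terms in $Z$, so there are at most $6Z$ ticks at the end. In all there are at most $9Z+U$ ticks.

**Claim A.** *A period in which $e$ gets no tick of type (i) contains at most four steps on $e$. After the first reset of $e$ in the period, no holder of $e$ is removed.*

In such a period, a vertex keeps its level while it holds $e$. A share makes both endpoints holders, so one of the first two steps on $e$ is a reset.

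After any reset, some holder has level $h_e$, and every holder has level $h_e$ or $h_e+1$. Hence $e$ blocks no holder. The next step on $e$, if there is one, is therefore a downward step at a non-holder of level $h_e-1$. The sole holder has level $h_e$, so this step is a share.

Now both levels are fixed and differ by one. The next step on $e$ is a reset that keeps both holders. After it, $e$ blocks neither endpoint for the rest of the period. This proves Claim A.

**Claim B.** *If the segment contains a step on $e$, then $e$ gets a tick.*

Suppose not, and let the first step on $e=uv$ be at $v$. Then $v$ is active. The holders of $e$ have not changed since the start, so $v$ is not a holder. The step is therefore a downward share, and $y_v\le y_u$.

Both levels are now fixed until the next step on $e$. That step, if it occurs, is a reset that keeps $v$ as a holder. By Claim A, no holder is removed later. So $v$ holds $e$ at the end, which gives a tick. This contradiction proves Claim B.

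By the two claims, an edge with no ticks has no steps, and an edge with $r\ge1$ ticks has at most $4(r+1)\le8r$ steps. There are at most $Z$ relabels. So the total number of steps is at most $8(9Z+U)+Z$, and (3) gives the lemma. ∎

### 2.4 Two schedules

**Amortized schedule ($J=5$).** After each update, perform steps until every vertex is inside $B_3$.

Before each update $\Phi_3=0$, so Lemma 4 gives $\Phi_3\le2$ at all times. Hence all priorities are at most 5. Apply Lemma 5 with $j=1$ to any finite prefix of the execution. It shows that $U$ updates cause at most $600U/\alpha$ steps. In particular, the process terminates after every update.

**Worst-case schedule ($J=4L+23$).** After each update, take $N=3000/\alpha$ *turns*. In a turn, choose a vertex of maximum priority. Perform a step at it if its priority is at least 4, and otherwise do nothing.

**Lemma 6.** Under the worst-case schedule, all priorities are always at most $J$.

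*Proof.* Consider a prefix of the execution in which all priorities are at most $J$. We show that they are in fact at most $J-2$ throughout this prefix. By Lemma 4(4), they are then at most $J$ after the next event, and the lemma follows by induction.

Let $M_j$ be the maximum of $\Phi_j$ over the prefix. By (2),
$$\operatorname{dist}(\ell(v),B_1(v))\le\max\{\ell(v),c_v(y_v)\}\le2\ell(v)+2Jw_v.$$
Summing over $v$ gives $M_1\le4Q+2JQ+Q\le3JQ$.

Fix $j\ge1$ and a moment in the prefix. Consider the last earlier turn that began with all priorities at most $j+2$. Take the segment from just after that turn to the chosen moment. If there is no such turn, start the segment at the beginning of the execution. In both cases $\Phi_{j+2}\le1$ at the start of the segment, by Lemma 4(3).

Every turn in the segment is a step at a vertex outside $B_{j+2}$. So if the segment has $U$ updates, then $\Phi_{j+2}\le1+2U$ at its end. The segment also has at least $(U-1)N$ steps. Lemma 5 gives $5(U-1)\le M_j+U$, that is, $U\le(M_j+5)/4$. Therefore
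$$M_{j+2}\le M_j/2+7/2.$$

It follows that $M_{2i+1}\le7+M_1/2^i$ for all $i\ge0$. Take $i=2L+6$. Then $2^i\ge64\cdot2^LQ\ge3JQ$, so $M_{2i+1}\le8$. All priorities in the prefix are thus at most $2i+9=J-2$. ∎

### 2.5 Extracting a dense set

Under either schedule, all priorities are at most $J$. Let $Y$ be the maximum level. For every vertex set $X$,
$$2|E(X)|\le\sum_{v\in X}\ell(v)\le J(\gamma_{Y+J}+1)\,w(X).$$
Hence
$$\lambda(H)\le J(\gamma_{Y+J}+1)/2.\tag{4}$$

If $Y<3D+J$, then $\gamma_{Y+J}\le e^\delta\le2$, so $\lambda(H)\le2J$. We output $\eta=0$ and any single vertex.

Otherwise, put $y_0=Y-3D-J\ge0$ and $X_i=\{v:y_v\ge Y-3i\}$. We have $w(X_0)\ge1$ and $(1+\delta)^D\ge2^L\ge Q$. So some $i<D$ satisfies $w(X_{i+1})\le(1+\delta)w(X_i)$. We output
$$X=X_{i+1},\qquad\eta=\frac{J(\gamma_{y_0}-1)}{2(1+\delta)}.$$

By (I), every edge held by a vertex of $X_i$ has both endpoints in $X_{i+1}$. Every $v\in X_i$ has $\ell(v)\ge c_v(y_0)-J\ge Jw_v(\gamma_{y_0}-1)$. Therefore
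$$|E(X)|\ge\tfrac12J(\gamma_{y_0}-1)\,w(X_i)\ge\eta\,w(X).$$
By (1), $\gamma_{y_0}\ge e^{-\delta}\gamma_{Y+J}\ge(1-\delta)\gamma_{Y+J}$. Together with (4), this gives
$$\eta\ge\frac{(1-\delta)(\lambda(H)-J/2)-J/2}{1+\delta}\ge(1-2\delta)\lambda(H)-J.$$

### 2.6 Implementation

By (1) and (2), all levels and labels are $O(\alpha^{-1}\log Q)$. We precompute the required values $\gamma_y$.

For each vertex and each label, keep two doubly linked lists: the incident edges with that label, and the held edges with that label. A blocking edge can then be found in $O(1)$ time. A step on an edge changes $O(1)$ of these lists, and a relabel changes none.

Keep the vertices in lists by priority and in lists by level, and store the total weight of each level. An event affects at most two vertices and changes their priorities and levels by $O(1)$. So these lists, the maximum priority and $Y$ can be maintained in $O(1)$ time per event.

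After each update, scan the top $3D+1$ levels to compute $i$ and $\eta$. Record the nonempty level lists that form $X$, so that $X$ can be listed in $O(|X|)$ time. The total time per update is $O(1/\alpha+D)=O(\delta^{-2}\log Q)$. This proves Theorem 3. ∎

**Proof of Theorem 2.** Take $\delta=1/\lceil5/\varepsilon\rceil$ and unit weights, and insert $k=4J/\delta$ copies of each edge. For a large enough constant $c$, the value $Q=n^c$ satisfies $kn^2\le Q$. A graph with an edge has maximum density $\lambda\ge1/2$, so
$$\eta/k\ge(1-2\delta)\lambda-\delta/2\ge(1-\varepsilon)\lambda.$$
The update time is $O(J\delta^{-3}\log n)$, with $J=5$ or $J=O(\log n)$. ∎

## 3. From directed density to weighted instances

From now on, $\delta=1/\lceil5/\varepsilon\rceil$ and $A=8J/\delta$. View $G$ as a bipartite graph: an edge $(u,v)$ joins the left copy of $u$ to the right copy of $v$. For $t>0$, write $\bar t=\max(t,1/t)$.

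Let $q=\lceil\delta^{-1/2}\rceil$, and define the grid
$$\Lambda=\{2^i(1+j/q):i\in\mathbb Z,\ 0\le j<q\}\ \cap\ \big[\tfrac1{2\sqrt n},\sqrt n\big].$$
It has at most $q$ points in each interval $[2^i,2^{i+1})$.

An *instance* $(t,k,F)$ consists of a grid point $t\in\Lambda$, an integer $1\le k\le A$, and a changing set $F\subseteq E$. It runs Theorem 3 on $k$ copies of each edge of $F$. Left vertices have weight $\bar t\,t$, and right vertices have weight $\bar t/t$. Both weights lie in $[1,4n]$, so we can again take $Q=n^{O(1)}$.

The *value* of the instance is $2\bar t\eta/k$. Its *pair* $(S,T)$ consists of the left and right parts of its set $X$.

For the analysis, suppose $E\neq\emptyset$ and fix a pair $(S_*,T_*)$ that is optimal at the current time. Write
$$\rho=\rho(G),\quad E_*=E(S_*,T_*),\quad t_*=\sqrt{\frac{|T_*|}{|S_*|}},\quad a_*=\frac{|E_*|}{\max(|S_*|,|T_*|)}=\frac{\rho}{\bar t_*}.$$
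Then
$$|E_*|=\rho\,t_*|S_*|=\rho\,|T_*|/t_*.\tag{5}$$
Every vertex of the optimal pair meets $E_*$, since otherwise removing it would increase the density. Hence $a_*\ge1$.

The *correct guess* is the largest $t\in\Lambda$ with $t\le t_*$. It satisfies $t_*\le(1+\sqrt\delta)t\le2t$, and so $\bar t_*/2\le\bar t\le2\bar t_*$.

**Lemma 7.** The value of every instance is at most the density in $G$ of its pair. If $t$ is the correct guess, $ka_*\ge A$, and $|F\cap E_*|\ge(1-\delta)|E_*|$, then the value of $(t,k,F)$ is at least $(1-\varepsilon)\rho$.

*Proof.* The weight of a pair $(S,T)$ is $\bar t\,(t|S|+|T|/t)\ge2\bar t\sqrt{|S||T|}$. This gives the first statement.

For the second, put $x=t_*/t\in[1,1+\sqrt\delta]$. The optimal pair has weight $\bar t\,(x+1/x)\sqrt{|S_*||T_*|}$, and
$$\frac{2}{x+1/x}=1-\frac{(x-1)^2}{1+x^2}\ge1-\delta.$$
So the multigraph $H$ of the instance satisfies $2\bar t\lambda(H)/k\ge(1-\delta)^2\rho$. By Theorem 3, the value is at least
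$$(1-2\delta)(1-\delta)^2\rho-\frac{4J\bar t}{k}\ \ge\ (1-4\delta)\rho-\frac{8J\rho}{ka_*}\ \ge\ (1-5\delta)\rho.\qquad∎$$

Both algorithms below maintain a family of instances. They report the largest value $z$, together with the pair of an instance attaining it. For correctness it suffices that, whenever $E\ne\emptyset$, some instance meets the conditions of Lemma 7. If $E=\emptyset$, all values are 0.

The values are kept in a heap. The edges of $G$ are kept in a balanced search tree, with pointers to their copies. The instances that should contain an edge will form ranges of $\Lambda$, which we locate by binary search. Each of these operations costs $O(\log n)$, which is dominated by the cost of the instance updates.

## 4. The worst-case algorithm

We use the worst-case version of Theorem 3, so $A=\Theta(\delta^{-1}\log n)$. Many copies of an edge are needed only when $a_*$ is small. In that case the maximum degree is comparable to $\bar t_*^{\,2}$, so degrees tell us which instances need the edge.

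Each vertex of the bipartite graph numbers its incident edges $1,\dots,\deg(v)$. A new edge gets the next number. When an edge is deleted, the last edge takes over its number. The *rank* of an edge is the larger of its two numbers. An update changes the ranks of at most two other edges.

For each $t\in\Lambda$, we maintain:

* the instance $(t,1,E)$;
* for each power of two $a$ with $1\le a<A$, the instance $(t,\lceil A/a\rceil,F_{t,a})$, where
$$F_{t,a}=\{e\in E:\ \delta\bar t^{\,2}/4\le\operatorname{rank}(e)\le16a^2\bar t^{\,2}\}.$$

**Correctness.** Let $t$ be the correct guess. If $a_*\ge A$, then $(t,1,E)$ meets the conditions of Lemma 7.

Otherwise, choose the power of two $a$ with $a\le a_*<2a$. Then $\lceil A/a\rceil a_*\ge A$.

A star with $d$ edges has density $\sqrt d$. So every degree, and hence every rank, is at most
$$\rho^2=a_*^2\,\bar t_*^{\,2}\le16a^2\bar t^{\,2}.$$
Thus every edge outside $F_{t,a}$ has rank less than $\delta\bar t^{\,2}/4\le\delta\bar t_*^{\,2}$. Each vertex meets at most $\delta\bar t_*^{\,2}$ such edges. Counting from the smaller side of the optimal pair gives
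$$|E_*\setminus F_{t,a}|\le\delta\bar t_*^{\,2}\min(|S_*|,|T_*|)=\delta\max(|S_*|,|T_*|)\le\delta|E_*|.$$
So Lemma 7 applies.

**Time.** Fix $a$. An edge of rank $r$ belongs to $F_{t,a}$ exactly when $r/(16a^2)\le\bar t^{\,2}\le4r/\delta$. This holds for $O(q\log(2a/\delta))$ grid points. Writing $a=2^i$, the total number of copies of one edge over all instances is
$$O(q\log n)+\sum_{i\ge0}O\!\left(\frac{A}{2^i}\;q\,\Big(i+1+\log\frac1\delta\Big)\right)=O\!\left(\delta^{-3/2}\log\frac1\delta\,\log n\right).$$
An update removes or inserts the copies of at most three edges. Each copy costs $O(\delta^{-2}\log n)$ in the worst case. This proves Theorem 1(b). ∎

## 5. The amortized algorithm

We give each edge $e$ a scale $s(e)$, and use it only for guesses $t$ close to $2^{s(e)}$. The main task is to maintain suitable scales while changing them rarely.

Let $b=\lceil\log n\rceil$ and $\Sigma=\{-b-1,\dots,b+1\}$. A map $\sigma$ from edges to $\Sigma$ is *$C$-balanced* if, for every integer $s$:

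* each left vertex meets at most $C2^s$ edges with $\sigma(e)\le s$;
* each right vertex meets at most $C2^{-s}$ edges with $\sigma(e)\ge s$.

### 5.1 Balanced maps exist

The next two lemmas are used only in the analysis.

**Lemma 8.** A graph with at least one edge and maximum density $\rho$ has a $4\rho$-balanced map.

*Proof.* Fix $s\in\Sigma$. Every nonempty induced subgraph, with sides $S$ and $T$, has a left vertex of degree at most $\rho2^s$ or a right vertex of degree at most $\rho2^{-s}$. Otherwise both sides would be nonempty and $|E(S,T)|^2>\rho^2|S||T|$.

Repeatedly remove such a vertex and assign its remaining edges to it. This gives an assignment $O_s$ of edges to endpoints. Each left vertex gets at most $\rho2^s$ edges, and each right vertex gets at most $\rho2^{-s}$.

Since $\rho\le n$, the assignment $O_{-b-1}$ sends every edge to the right, and $O_{b+1}$ sends every edge to the left. Let $\sigma(e)$ be the least $s$ for which $O_s$ sends $e$ to the left. Then $O_{\sigma(e)-1}$ sends $e$ to the right.

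A left vertex therefore has at most $\sum_{i\le s}\rho2^i=2\rho2^s$ edges with $\sigma(e)\le s$. A right vertex has at most $\sum_{i\ge s}\rho2^{-(i-1)}=4\rho2^{-s}$ edges with $\sigma(e)\ge s$. ∎

We treat a reinserted edge as a new edge, so the lifetime of each edge is an interval. Put $K_0=32(2b+1)$.

**Lemma 9.** Let $G_1,\dots,G_P$ be consecutive graphs of the update sequence, with $P\le n^2$. There is a single map $\sigma$ on all their edges whose restriction to each $G_\tau$ is $K_0\rho(G_\tau)$-balanced.

*Proof.* Ignore the times at which the graph has no edges. The *class* of time $\tau$ is $\kappa(\tau)=\lceil\log\rho(G_\tau)\rceil\ge0$. Number the times of each class $1,2,\dots$ in order. The *height* of a time is the exponent of the largest power of two dividing its number. Heights lie in $\{0,\dots,2b\}$. Between two times of equal class and equal height, there is a time of the same class and greater height.

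For an edge $e$, consider the times of least class in its lifetime within $1,\dots,P$. The *anchor* of $e$ is the one of greatest height. By the preceding observation, the lifetime contains no other time with the same class and height as the anchor. Define $\sigma(e)$ using a fixed map from Lemma 8 for the graph at the anchor.

Fix a time $\tau$. The anchor of an edge of $G_\tau$ has class at most $\kappa(\tau)$. Among the times with its class and height, the anchor is either the last one at or before $\tau$ or the first one after $\tau$. So the edges of $G_\tau$ have at most $2(2b+1)$ distinct anchors in each class.

On the edges that share one anchor of class $\kappa$, the map $\sigma$ is $4\cdot2^\kappa$-balanced. Balance parameters add over unions of edge sets. So $\sigma$ is balanced on $G_\tau$ with parameter
$$2(2b+1)\sum_{\kappa=0}^{\kappa(\tau)}4\cdot2^\kappa\le32(2b+1)\,\rho(G_\tau).\qquad∎$$

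### 5.2 Maintaining a balanced map

Each edge performs a binary search for its scale. Fix a balanced binary search tree on $\Sigma$, with node depths in $\{0,\dots,d-1\}$, where $d=O(\log\log n)$. Put $K=2dK_0$. The scale $s(e)$ of an edge is a node of this tree. A new edge starts at the root.

After an update, set $R=2z+1$, where $z$ is the value reported before the update. An update changes $\rho(G)$ by at most 1. By induction on the updates, $z$ lies between half the previous optimum and the previous optimum. If the current graph has an edge, its optimum $\rho\ge1$ therefore satisfies
$$\rho\le R\le2\rho+3\le5\rho.\tag{6}$$

The *group* $(v,s)$ is the set of edges at $v$ with scale $s$. It is *overfull* if its size exceeds $KR2^s$ when $v$ is a left vertex, or $KR2^{-s}$ when $v$ is a right vertex. While some group $(v,s)$ is overfull, we *flush* it:

* If $v$ is a left vertex, move all edges of the group to the child of $s$ with the larger key.
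* If $v$ is a right vertex, move all edges of the group to the child of $s$ with the smaller key.
* If the required child does not exist, move them to the root instead.

To find overfull groups, keep the nonempty groups in a heap. The key of a group is its size times $2^{-s}$ on the left, and its size times $2^s$ on the right. The keys do not depend on $R$, and each edge move costs $O(\log n)$ time.

**Lemma 10.** The flushing always terminates, and $U$ updates cause $O(dU)$ edge moves in total. After each update, the map $s(\cdot)$ is $10K\rho(G)$-balanced.

*Proof.* When no group is overfull, summing geometric series shows that the map is $2KR$-balanced. The last statement then follows from (6).

For the bound on moves, split the updates into blocks of $n^2$. Within a block, let $\sigma$ be the map of Lemma 9 for the graphs produced by the updates of the block. Give each current edge the potential
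$$\psi(e)=d-\operatorname{depth}(s(e))+\begin{cases}0&\text{if $\sigma(e)$ is in the subtree rooted at $s(e)$},\\ d&\text{otherwise.}\end{cases}$$
Then $1\le\psi(e)\le2d$, and $\psi(e)=d$ at the root. Any move increases $\psi(e)$ by at most $d-1$.

Consider the flush of a group $(v,s)$ of size $g$, where $v$ is a left vertex. Every edge of the group with $\sigma(e)>s$ loses at least 1 in potential:

* If $\sigma(e)$ is in the subtree of $s$, then the child with the larger key exists and its subtree contains $\sigma(e)$. The potential falls by 1.
* Otherwise $\psi(e)\ge d+1$. The edge either descends and loses 1, or returns to the root and has potential $d$.

By Lemma 9 and (6), the number $g'$ of the other edges in the group is at most $K_0R2^s<g/(2d)$. So the total potential changes by at most
$$-(g-g')+(d-1)g'\le-g/2.$$
A flush at a right vertex is symmetric.

Each insertion adds $d$ to the potential, and deletions only lower it. Changing $\sigma$ between blocks adds at most $2dn^2$, which we charge to the $n^2$ updates of the preceding block. The potential starts at zero and is never negative. So flushing terminates, and there are $O(dU)$ moves. ∎

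### 5.3 Proof of Theorem 1(a)

We use the amortized version of Theorem 3, so $A=40/\delta$. Put $W=30K/\delta$. For each $t\in\Lambda$, maintain the instance $(t,A,F_t)$, where
$$F_t=\{e\in E:\ t/W\le2^{s(e)}\le tW\}.$$

**Correctness.** Let $t$ be the correct guess, so that $t\le t_*\le2t$. Count the edges of $E_*$ whose scale is too small at their left endpoints. Count those whose scale is too large at their right endpoints. Lemma 10 and (5) give
$$|E_*\setminus F_t|\ \le\ |S_*|\,\frac{10K\rho\,t}{W}+|T_*|\,\frac{10K\rho}{tW}\ \le\ \frac{30K}{W}|E_*|=\delta|E_*|.$$
Since $a_*\ge1$, Lemma 7 applies. This also completes the induction used for (6).

**Time.** An edge lies in $O(q\log W)$ instances, with $A$ copies in each. By Lemma 10, an update causes $O(d)$ changes of scale, amortized. Inserting or deleting one copy costs $O(\delta^{-2}\log n)$, amortized. The amortized update time is therefore
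$$O\big(d\cdot q\log W\cdot A\cdot\delta^{-2}\log n\big)=O\big(\varepsilon^{-7/2}\log n\cdot\log\log n\cdot\log(\varepsilon^{-1}\log n)\big).\qquad∎$$
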